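\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\rs}{\hat{\mathbb{C}}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\uc}{\mathcal{U}_{\nu}}
\DeclareMathOperator{\Bdd}{Bdd}

\begin{document}

\title[Achievable connectivities: an elementary proof]{Achievable connectivities of Fatou components: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canela, Jarque and Paraschiv described the connectivities of the Fatou components that occur in the singular perturbations $z^n(z-a)/Q(z)+\la/z^d$. We give a short proof of their three theorems. It uses no quasiconformal surgery, no polynomial-like maps, and no regularity or continuity of the boundaries of Fatou components.
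\end{abstract}

\maketitle

\section{Introduction}

A singular perturbation adds a small pole to a rational map whose dynamics is well understood. Far from the pole the map hardly changes, while close to it new critical points appear. This makes singular perturbations a convenient source of Fatou and Julia sets with complicated topology.

We are concerned with the \emph{connectivity} $\kappa(U)$ of a Fatou component $U$, that is, the number of components of $\rs\setminus U$ or, equivalently, of $\partial U$. For a periodic component the only possible values are $1$, $2$ and $\infty$. A preperiodic example with another value appears in \cite{Bea}, and Baker, Kotus and L\"u \cite{BKL} realised every finite value with maps of growing degree.

McMullen \cite{McM} introduced the perturbations $z^n+\la/z^d$, whose Julia set is a Cantor set of circles when $1/n+1/d<1$ and $\la\neq0$ is small (see also \cite{DLU}). Canela \cite{Can1,Can2} replaced $z^n$ by a Blaschke product with a free critical point, and found Fatou components of unbounded finite connectivity for a single map. Canela, Jarque and Paraschiv \cite{CJP} then studied which connectivities occur in the following larger family.

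Fix integers $n,d\ge2$, a number $a\in\C^*$ and a polynomial $Q$ of degree at most $n$ with $Q(a)\ne0$. Put
\[
S(z)=\frac{z^n(z-a)}{Q(z)},\qquad f_\la(z)=S(z)+\frac{\la}{z^d},\quad \la\in\C^*.
\]
The following conditions are assumed throughout.
\begin{enumerate}[label=(\alph*)]
\item $Q(0)\neq0$, so that $S$ fixes $0$ with local degree $n$.
\item The fixed point $\infty$ of $S$ is attracting or superattracting.
\item The immediate basins $\mathcal A^*(0)$ and $\mathcal A^*(\infty)$ are the only Fatou components of $S$.
\item $1/n+1/d<1$.
\end{enumerate}

For $0<|\la|<\mathcal C$, where $\mathcal C$ is a small constant depending on $n,d,a,Q$, the $n+d$ critical points created around the pole $0$ lie in a doubly connected Fatou component $A_\la$ (Proposition~\ref{skeleton}). We write $\Bdd(A_\la)$ for this annulus with its hole filled in. Only one critical point is then free, namely the continuation $\nu_\la$ of the nonzero critical point of $S$ in $\mathcal A^*(0)$. Consider the hypothesis
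\begin{enumerate}
\item[(H)] $0<|\la|<\mathcal C$, and $\nu_\la$ lies in a Fatou component $\uc$ which surrounds $0$ and is eventually mapped onto $A_\la$.
\end{enumerate}
Under (H), let $k\ge1$ be the least integer with $f_\la^k(\nu_\la)\in\Bdd(A_\la)$. The main results of \cite{CJP} are the following.

\begin{thmA}
Assume \textup{(H)}. If a Fatou component of $f_\la$ has connectivity $\kappa>2$, then $\kappa=(n+1)^id^jn^\ell+2$ for some integers $i,j,\ell\ge0$ with $\ell\le jk$.
\end{thmA}

\begin{thmB}
Assume \textup{(H)}. For all integers $i,j,\ell\ge0$ with $\ell\le j(k-1)$, the map $f_\la$ has a Fatou component of connectivity $(n+1)^id^jn^\ell+2$.
\end{thmB}

\begin{thmC}
Given integers $i,\ell\ge0$ and $j\ge1$, there is $\la$ with $0<|\la|<\mathcal C$ such that $f_\la$ has Fatou components of connectivities $(n+1)^id^jn^\ell+2$ and $(n+1)^i+2$.
\end{thmC}

Our aim is to prove these theorems by elementary means. The proof in \cite{CJP} (we refer to the arXiv version) has three technical parts, and we replace each of them.

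First, the immediate basin of $\infty$ is controlled there by a $J$-stable family of polynomial-like maps. Here it is an increasing union of disks, none of which can cross a certain fixed curve.

Second, preimages of curves are described there through a conjugacy to a Blaschke product, obtained by quasiconformal surgery as in \cite{Can2}. We pull back a Fatou component \emph{with its holes filled in}. Each hole of the resulting domain must contain a pole, so there is at most one hole. This determines all the degrees and the order in which the components are nested.

Third, the parameters in Theorem C are found there by following boundary curves as $\la$ moves and listing the ways in which they bifurcate. We cover the punctured parameter disk by two nonempty open sets, and show that any point of their intersection will do.

The auxiliary results of \cite{CJP} on quasicircles and on the Blaschke model are therefore not needed, and we do not reprove them. The general plan, however, belongs to \cite{Can1,Can2,CJP}. From those papers we take the configuration in Proposition~\ref{skeleton} and the estimate near the pole, Lemma~\ref{nonring} with its proof, the computation of connectivities by multiplying degrees, and the idea of moving $\nu_\la$ across a preimage of $A_\la$. The components surrounding $0$ are labelled and ordered dynamically in \cite[Section~3]{Can2}. Such codings go back to \cite{McM}, and Luo \cite{Luo} gives a general framework for them and for the rescaling used below. No result of these papers is assumed.

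Section~\ref{sec:pre} collects notation and textbook facts. Section~\ref{sec:family} describes the dynamical plane for small $\la$. Theorems A and B are proved in Section~\ref{sec:AB}, and Theorem C in Section~\ref{sec:C}.

\section{Preliminaries}\label{sec:pre}

Zeros, poles, preimages and critical points are counted with multiplicity. The disk and the circle of radius $r$ about $0$ are $\D_r$ and $\mathbb S_r$.

The \emph{holes} of a bounded domain $U\subset\C$ are the bounded components of its complement. The union of $U$ and its holes is a simply connected domain $\Bdd(U)$. It is also the union of the interiors of the Jordan curves in $U$. A connected set which misses $U$ and meets $\Bdd(U)$ lies in a hole of $U$, and we then say that $U$ \emph{surrounds} it. For bounded domains we write $U\prec V$ if $V$ surrounds $U$. The complement of a hole is connected, so
\begin{equation}\label{nest}
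U\prec V\quad\Longrightarrow\quad \Bdd(U)\subset\Bdd(V)\setminus V.
\end{equation}

We use the following standard results.

\begin{theorem}[Riemann--Hurwitz formula, see \cite{Ste}]
Let $f$ be a nonconstant rational map, $V$ a finitely connected domain and $U$ a component of $f^{-1}(V)$. Then $U$ is finitely connected and $f:U\to V$ is proper. If this map has degree $q$ and $r$ critical points, then
\begin{equation}\label{RH}
\kappa(U)-2=q\,(\kappa(V)-2)+r.
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Corollary 4.12, Theorems 8.6 and 19.1]{Mil}}]\label{basin}
Let $p$ be an attracting or superattracting fixed point of a rational map of degree at least $2$. The boundary of the basin of $p$ is the Julia set. If this basin contains all critical points, then it is the whole Fatou set.
\end{theorem}

\begin{lemma}\label{AP}
Suppose that a rational map $f$ sends a Jordan curve $\gamma\subset\C$ into a simply connected domain $D\subset\C$. Then, for every $y\notin D$, the number of preimages of $y$ inside $\gamma$ equals the number of poles inside $\gamma$.
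\end{lemma}

\begin{proof}
For finite $y\notin D$ the curve $f(\gamma)$ has winding number $0$ about $y$. Apply the argument principle.
\end{proof}

\section{The perturbed family}\label{sec:family}

We begin with $S$. By (c), the domains $\mathcal A^*(0)$ and $\mathcal A^*(\infty)$ are completely invariant. By Theorem~\ref{basin} the complement of each is the closure of the other, so both are simply connected. By \eqref{RH} each contains $n$ critical points. In particular $\mathcal A^*(0)$ contains exactly one critical point $\nu_0\ne0$, which is simple.

Take Riemann maps $\phi:\mathcal A^*(0)\to\D_1$ and $\psi:\mathcal A^*(\infty)\to\D_1$ with $\phi(0)=\psi(\infty)=0$. Fix $\rho<1$ so close to $1$ that the disjoint Jordan domains
\[
\Delta=\{|\phi|<\rho\},\qquad N=\{|\psi|<\rho\}
\]
together contain all zeros, poles and critical points of $S$. The Schwarz lemma gives $|\phi\circ S|\le|\phi|^n$ and $S(\overline N)\subset N$.

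From now on $\la\neq0$ is small, $\eps=|\la|^{1/(n+d)}$, and we often omit the index $\la$. As $\la\to0$, we have $f\to S$ locally uniformly on $\rs\setminus\{0\}$ in the spherical metric. Hence
\begin{equation}\label{trap}
f(\partial\Delta)\subset\Delta,\qquad f(\overline N)\subset N.
\end{equation}
By Hurwitz's theorem, $f$ has $n$ critical points in $N$, a zero $w_\la\to a$, and a simple critical point $\nu_\la\to\nu_0$ which depends continuously on $\la$. It has $n+1$ poles in $N$ and a pole of order $d$ at $0$, and its degree is $n+d+1$.

To see what happens near $0$, write $\la=t^{n+d}$. As $t\to0$,
\[
t^{-n}f(tu)\longrightarrow-\frac{a}{Q(0)}\,u^n+u^{-d}\qquad\text{locally uniformly on }\C^*.
\]
The limit has $n+d$ zeros and $n+d$ critical points in $\C^*$. Fix $c>1$ such that the annulus $1/c<|u|<c$ contains all of them, and also the point $1/\phi'(0)$. Then, for small $\la$,
\[
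\Omega_\la=\{\eps/c<|z|<c\eps\}\subset\Delta
\]
contains $n+d$ zeros and $n+d$ critical points of $f$, as well as the curve $\{|\phi|=\eps\}$. Moreover $f(\Omega_\la)\subset\D_{M\eps^n}$ with $M$ independent of $\la$. Counting the $d-1$ critical points at $0$, we have now located all $2(n+d)$ critical points. Those outside $N$ lie in $\Delta$.

\begin{prop}\label{skeleton}
There is $\mathcal C>0$ such that the following hold for $0<|\la|<\mathcal C$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The fixed point $\infty$ is attracting, and its immediate basin $B_\la$ contains $N$, hence every pole except $0$. The pole $0$ lies in another Fatou component $T_\la$. Both $B_\la$ and $T_\la$ are simply connected.
\item The annulus $\Omega_\la$ lies in a doubly connected Fatou component $A_\la$, which surrounds $0$, contains $n+d$ critical points, and is mapped onto $T_\la$ with degree $n+d$.
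\item The only zero outside $A_\la$ is $w_\la$, and the only critical point outside $B_\la\cup A_\la\cup\{0\}$ is $\nu_\la$. Neither lies in $\Bdd(A_\la)$.
\end{enumerate}
Moreover, $A_\la$ shrinks to the point $0$ as $\la\to0$.
\end{prop}

\begin{proof}
By \eqref{trap} and the Schwarz lemma, $\infty$ is attracting and $N\subset B$. Let $N_0=N$, and let $N_{m+1}$ be the component of $f^{-1}(N_m)$ containing $\infty$. These domains increase. Their union is $B$, because a path in $B$ starting at $\infty$ is sent into $N$ by some $f^m$, and then lies in $N_m$.

Suppose that $N_m$ is simply connected and misses $\Delta$, as is the case for $m=0$. By \eqref{trap}, $N_{m+1}$ misses $\partial\Delta$, and hence $\Delta$. It therefore contains exactly $n+1$ poles and $n$ critical points, and \eqref{RH} gives $\kappa(N_{m+1})=2-(n+1)+n=1$. Thus $B$ is simply connected and misses $\Delta$. In particular $T\ne B$, and $f:T\to B$ has degree $d$.

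On $\D_{M\eps^n}$ we have $|f|\ge M^{-d}\eps^{n+d-nd}-1$, which tends to $\infty$ as $\la\to0$ by (d). So for small $\la$ this disk is mapped into $N$, and lies in $T$. Hence $\Omega$ lies in a Fatou component $A$ with $f(A)=T$. This component differs from $B$ and $T$, which are mapped onto $B$.

Fix any small $\delta>0$. Since $S(\mathbb S_\delta)\subset\Delta\setminus\{0\}$, there is $\delta'>0$ such that
\begin{equation}\label{barrier}
f_\la(\mathbb S_\delta)\subset\Delta\setminus\D_{\delta'}\qquad\text{for all small }\la.
\end{equation}
As $f(T)=B$ misses $\Delta$, the domain $T$ misses $\mathbb S_\delta$ and lies in $\D_\delta$. Thus $T$ shrinks to $0$. For small $\la$ we then have $f(A)\subset\D_{\delta'}$, so $A$ also misses $\mathbb S_\delta$, and it lies in $\D_\delta$ because it contains $\Omega$. Thus $A$ shrinks to $0$.

It follows that $w_\la,\nu_\la\notin T\cup\Bdd(A)$ for small $\la$, which gives (iii). Now $T$ contains exactly $d-1$ critical points, and $A$ contains exactly $n+d$ zeros and $n+d$ critical points. So $f:A\to T$ has degree $n+d$, and \eqref{RH} gives $\kappa(T)=1$ and $\kappa(A)=2$.
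\end{proof}

In the rest of the paper $0<|\la|<\mathcal C$, and $v=f(\nu_\la)$ is the free critical value. For a Fatou component $U$ we write $\deg U$ for the degree of $f:U\to f(U)$. An \emph{iterated preimage} of $A$ is a Fatou component $W$ with $f^p(W)=A$ for some $p\ge0$. It differs from $B$ and $T$, and is bounded and finitely connected. We call it a \emph{ring} if it surrounds $0$; a ring may have many holes.

\begin{lemma}\label{nonring}
Let $W$ be an iterated preimage of $A$ which is not a ring. Then no component of $f^{-1}(W)$ is a ring. If $v\notin\Bdd(W)$, all these components have degree $1$.
\end{lemma}

\begin{proof}
The domain $\Bdd(W)$ misses $B\cup T$. So a component $G$ of its preimage contains $r\le1$ critical points, and $r=0$ if $v\notin\Bdd(W)$. If $q$ is the degree of $f$ on $G$, then $1\le\kappa(G)=2-q+r$. If $r=0$ this forces $q=1$, and if $r=1$ then $q\ge2$. In both cases $G$ is simply connected. It contains neither $0$ nor $\infty$, so it contains no ring.
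\end{proof}

The next proposition is the heart of the proof. If $W$ is a ring, then $\Bdd(W)$ contains $T$ and misses $B$. Let $G(W)$ be the component of $f^{-1}(\Bdd(W))$ which contains $A$.

\begin{prop}\label{pullback}
The preimage of a ring $W$ contains exactly two rings, an internal one $I(W)$ and an external one $E(W)$. They satisfy $I(W)\prec A\prec E(W)$ and
\[
\deg I(W)=d,\qquad
\deg E(W)=\begin{cases}n+1&\text{if }v\in\Bdd(W),\\ n&\text{if }v\notin\Bdd(W).\end{cases}
\]
Any other component of $f^{-1}(W)$ has degree $1$. Moreover $G(W)\subset\Bdd(E(W))$, and $E$ preserves the relation $\prec$.
\end{prop}

\begin{proof}
Write $D=\Bdd(W)$ and $G=G(W)$. Put $\chi=1$ if $v\in D$, and $\chi=0$ otherwise. Fix a Jordan curve $\Gamma\subset A$ around $0$.

The degree of $f$ on $G$ is at least $n+d$. So $f^{-1}(D)\setminus G$ is either empty or a single domain, which contains $w_\la$ and is mapped conformally onto $D$. Such a domain lies outside $\Gamma$, because $w_\la$ does. It is a simply connected subset of $\C^*$, so it contains no ring. In either case $G$ contains all $n+d+\chi$ critical points that lie in $f^{-1}(D)$.

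Every hole of $G$ contains a pole. Indeed, its boundary points are mapped outside $D$, so it suffices to apply Lemma~\ref{AP} to a Jordan curve in $G$ enclosing this hole and no other. The nonzero poles lie in $B$, which is connected, misses $G$ and contains $\infty$, so they lie in no hole. Hence $G$ is an annulus, whose only hole is the one containing $0$. By \eqref{RH}, the map $f:G\to D$ has degree $n+d+\chi$.

The set $D\setminus W$ is compact, being a finite union of holes. By properness $G\setminus f^{-1}(W)$ is compact too. If we identify $G$ topologically with $\mathbb S_1\times(0,1)$, then $f^{-1}(W)$ contains two collars $\mathbb S_1\times(0,\eta)$ and $\mathbb S_1\times(1-\eta,1)$. The curve $\Gamma$ separates them and misses $f^{-1}(W)$. So they lie in two different rings, $I(W)$ inside $\Gamma$ and $E(W)$ outside. Since $E(W)$ contains the outer collar, $G\subset\Bdd(E(W))$. In particular $I(W)\prec A\prec E(W)$.

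A third component of $f^{-1}(W)$ in $G$ would miss both collars, and so be relatively compact in $G$. Its image $W$ would be relatively compact in $D$. This is impossible, since $D\setminus W$ is compact and $D$ is not.

By Lemma~\ref{AP}, applied to $\Gamma$ and $T$, each point of $W$ has $d$ preimages inside $\Gamma$. These all lie in $I(W)$. Hence $\deg I(W)=d$, and $\deg E(W)=n+\chi$.

Finally, if $W\prec W'$ are rings, then $E(W)\subset G(W)\subset G(W')\subset\Bdd(E(W'))$. As $E(W)\ne E(W')$, this gives $E(W)\prec E(W')$.
\end{proof}

\section{Proofs of Theorems A and B}\label{sec:AB}

By Lemma~\ref{nonring}, the image of a ring other than $A$ is a ring. So every ring other than $A$ has the form $I(W)$ or $E(W)$. Define the \emph{height} $h(W)$ of a ring as the least $m\ge0$ with $f^m(W)\subset\Bdd(A)$. By Proposition~\ref{pullback} and \eqref{nest},
\[
h(A)=h(I(W))=0,\qquad h(E(W))=h(W)+1.
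\]

\begin{lemma}\label{order}
If $W$ and $W'$ are rings with $h(W)<h(W')$, then $W\prec W'$.
\end{lemma}

\begin{proof}
Let $m=h(W)$. Then $W=E^m(X)$ and $W'=E^m(E(Y))$ for some rings $X,Y$ with $X\subset\Bdd(A)$. Since $A\prec E(Y)$, we get $X\prec E(Y)$ from \eqref{nest}. Now apply $E^m$.
\end{proof}

For the rest of this section assume (H). Then $\uc$ is a ring of height $k$, because a Fatou component which meets $\Bdd(A)$ is contained in it.

\begin{lemma}\label{degrees}
Let $U\ne A$ be an iterated preimage of $A$. If $U$ is not a ring, then $\deg U=1$. If $U$ is a ring, then
\[
\deg U=\begin{cases}
d&\text{if }h(U)=0,\\
n&\text{if }0<h(U)<k,\\
n\text{ or }n+1&\text{if }h(U)=k,\\
n+1&\text{if }h(U)>k.
\end{cases}
\]
\end{lemma}

\begin{proof}
Put $W=f(U)$ and $V=f(\uc)$. Then $V$ is a ring of height $k-1$ containing $v$. If $W$ is not a ring, it neither equals nor surrounds $V$. So $v\notin\Bdd(W)$, and Lemma~\ref{nonring} applies.

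If $W$ is a ring, we use Proposition~\ref{pullback}, and only the second and fourth lines need proof. By Lemma~\ref{order} and \eqref{nest}, if $0<h(U)<k$ then $W\prec V$ and $v\notin\Bdd(W)$, while if $h(U)>k$ then $V\prec W$ and $v\in\Bdd(W)$.
\end{proof}

All critical points lie in $B\cup T\cup A\cup\uc$, and are attracted to $\infty$. By Theorem~\ref{basin}, every Fatou component is eventually mapped onto $B$. For any component $U$ other than these four, \eqref{RH} reads
\[
\kappa(U)-2=\deg U\cdot\bigl(\kappa(f(U))-2\bigr).
\]
Hence $\kappa(U)\le2$ unless the orbit of $U$ passes through $\uc$. Also $\kappa(f(\uc))=\kappa(A)=2$, so $\kappa(\uc)=3$ by \eqref{RH}. Consequently
\begin{equation}\label{product}
\kappa(U)=2+\prod_{s=0}^{p-1}\deg f^s(U)\qquad\text{whenever }f^p(U)=\uc.
\end{equation}

\begin{proof}[Proof of Theorem A]
Let $\kappa(U)>2$, so that $f^p(U)=\uc$ for some $p\ge0$. In the list $U,f(U),\dots,f^{p-1}(U)$, let $j$ be the number of rings of height $0$. Let $\ell$ and $i$ be the numbers of rings of positive height with degree $n$ and $n+1$, respectively. Lemma~\ref{degrees} and \eqref{product} give $\kappa(U)=(n+1)^id^jn^\ell+2$.

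A ring counted by $\ell$ has a height $h$ with $1\le h\le k$. Its next $h$ images have heights $h-1,\dots,0$. None of them is $\uc$, so they all belong to the list. Thus each of the $\ell$ rings occupies one of the $k$ places preceding one of the $j$ rings of height $0$, and $\ell\le jk$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Write $\ell=\ell_1+\dots+\ell_j$ with $0\le\ell_s\le k-1$, and take
\[
U=(E^{\ell_j}\circ I)\circ\dots\circ(E^{\ell_1}\circ I)\circ E^i\,(\uc).
\]
The first $i$ pullbacks have heights $k+1,\dots,k+i$. The block $E^{\ell_s}\circ I$ produces rings of heights $0,1,\dots,\ell_s$. Lemma~\ref{degrees} and \eqref{product} give $\kappa(U)=(n+1)^id^jn^\ell+2$.
\end{proof}

\begin{remark}
Suppose that $\uc=E^k(A)$. For every ring $W$ we have $E^{k-1}(I(W))\prec E^{k-1}(A)=f(\uc)$, so $E^k(I(W))$ has degree $n$. We may then allow $\ell_s=k$ in the last proof, and every connectivity permitted by Theorem A occurs. This case is implicit in \cite[Section~4]{CJP}. The parameters found in the next section are of this kind.
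\end{remark}

\section{Proof of Theorem C}\label{sec:C}

We no longer assume (H). For $\la$ in the punctured disk $\Lambda=\{0<|\la|<\mathcal C\}$, let $A_{m,\la}=E^m(A_\la)$. This is a ring of height $m$, and we look for a parameter at which it contains $\nu_\la$.

\begin{lemma}\label{rings}
The rings $A_{m,\la}$ have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For fixed $m$, the ring $A_{m,\la}$ shrinks to $0$ as $\la\to0$.
\item For fixed small $\la$, we have $\nu_\la\in\Bdd(A_{m,\la})$ for all large $m$.
\item A compact subset $K$ of $A_{m,\la_0}$ lies in $A_{m,\la}$ for all $\la$ near $\la_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The case $m=0$ is in Proposition~\ref{skeleton}. If $A_{m,\la}$ shrinks to $0$, then by \eqref{barrier} the domain $G(A_{m,\la})$ misses $\mathbb S_\delta$ for small $\la$. It contains $A_\la$, so it lies in $\D_\delta$, and so does its subset $A_{m+1,\la}$.

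(ii) Put $\theta=(1+\rho)/2<1$. If $\eps\le|\phi(z)|\le\rho$, then $|z|\ge\eps/c$, and so $|f(z)-S(z)|\le c^d\eps^n$. Since $\phi$ is Lipschitz near the compact set $S(\overline\Delta)$, for small $\la$ all such $z$ satisfy
\[
|\phi(f(z))|\le|\phi(z)|^n+O(\eps^n)\le(\rho+O(\eps))\,|\phi(z)|\le\theta\,|\phi(z)|.
\]
We claim that $\Delta_m=\{|\phi|\le\min(\rho,\theta^{-m}\eps)\}$ lies in $\Bdd(A_m)$. This holds for $m=0$, because $\partial\Delta_0\subset\Omega\subset A$. Suppose that it holds for $m$. The annulus $\Delta_{m+1}\cap\{|\phi|\ge\eps\}$ meets $A$ and is mapped into $\Delta_m$, so it lies in $G(A_m)\subset\Bdd(A_{m+1})$. The last domain is simply connected, so it contains $\Delta_{m+1}$. This proves the claim, and $\Delta_m=\overline\Delta\ni\nu_\la$ for large $m$.

(iii) We use induction on $m$. Enlarge $K$ so that it is connected and contains a Jordan curve around $0$; if $m=0$, take this curve in $\Omega_{\la_0}$. Some iterate of $f_{\la_0}$ maps $K$ into $N$, and this persists for $\la$ near $\la_0$. So $K$ lies in a single Fatou component $W_\la$ of $f_\la$. If $m=0$, then $K$ meets $\Omega_\la$, and $W_\la=A_\la$.

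If $m\ge1$, apply the induction hypothesis to a compact neighbourhood of $f_{\la_0}(K)$ in $A_{m-1,\la_0}$. It gives $f_\la(W_\la)=A_{m-1,\la}$. As $W_\la$ contains a curve around $0$, it is $I(A_{m-1,\la})$ or $E(A_{m-1,\la})$. The first of these lies inside the circle $\mathbb S_\eps\subset A_\la$. But $K$ lies outside this circle for $\la=\la_0$, and hence for nearby $\la$. So $W_\la=A_{m,\la}$.
\end{proof}

\begin{prop}\label{capture}
For every sufficiently large $m$ there is $\la\in\Lambda$ with $\nu_\la\in A_{m,\la}$.
\end{prop}

\begin{proof}
For $x\in\{0,\infty\}$ define
\[
\Lambda_x=\{\la\in\Lambda:\ \text{some Jordan curve in }A_{m,\la}\text{ separates }\nu_\la\text{ from }x\}.
\]
Both sets are open, by Lemma~\ref{rings}(iii) and the continuity of $\nu_\la$. They cover $\Lambda$, because $A_{m,\la}$ contains a Jordan curve which separates $0$ from $\infty$ and avoids $\nu_\la$. The set $\Lambda_0$ is nonempty by Lemma~\ref{rings}(i), since $\nu_\la\to\nu_0\ne0$. For large $m$, the set $\Lambda_\infty$ is nonempty by Lemma~\ref{rings}(ii). As $\Lambda$ is connected, there is $\la\in\Lambda_0\cap\Lambda_\infty$.

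Suppose that $\nu_\la\notin A_m$ for this parameter. Then $0$, $\nu_\la$ and $\infty$ lie in three different components of $\rs\setminus A_m$, so $\kappa(A_m)\ge3$. By \eqref{RH}, one of the rings $A_s$ with $1\le s<m$ must contain $\nu_\la$. By Lemma~\ref{order} and \eqref{nest}, the connected set $\Bdd(A_s)$ misses $A_m$. But it contains both $0$ and $\nu_\la$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Proposition~\ref{capture} there are $m>\ell$ and $\la\in\Lambda$ with $\nu_\la\in A_{m,\la}$. Then (H) holds with $k=m$, and $\ell\le j(k-1)$ because $j\ge1$. Apply Theorem B to the triples $(i,j,\ell)$ and $(i,0,0)$.
\end{proof}

\begin{thebibliography}{Can2}

\bibitem[BKL]{BKL} I.~N. Baker, J.~Kotus and Y.~L\"u, \emph{Iterates of meromorphic functions III: preperiodic domains}, Ergodic Theory Dynam. Systems \textbf{11} (1991), 603--618.

\bibitem[Bea]{Bea} A.~F. Beardon, \emph{Iteration of rational functions}, Graduate Texts in Mathematics 132, Springer, 1991.

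\bibitem[Can1]{Can1} J.~Canela, \emph{Singular perturbations of Blaschke products and connectivity of Fatou components}, Discrete Contin. Dyn. Syst. \textbf{37} (2017), 3567--3585; arXiv:1702.01074.

\bibitem[Can2]{Can2} J.~Canela, \emph{Rational maps with Fatou components of arbitrarily large connectivity}, J. Math. Anal. Appl. \textbf{462} (2018), 36--56; arXiv:1704.00544.

\bibitem[CJP]{CJP} J.~Canela, X.~Jarque and D.~Paraschiv, \emph{Achievable connectivities of Fatou components for a family of singular perturbations}, Discrete Contin. Dyn. Syst. \textbf{42} (2022), 4237--4261; arXiv:2102.00864.

\bibitem[DLU]{DLU} R.~L. Devaney, D.~M. Look and D.~Uminsky, \emph{The escape trichotomy for singularly perturbed rational maps}, Indiana Univ. Math. J. \textbf{54} (2005), 1621--1634.

\bibitem[Luo]{Luo} Y.~Luo, \emph{On hyperbolic rational maps with finitely connected Fatou sets}, arXiv:2004.02797.

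\bibitem[McM]{McM} C.~McMullen, \emph{Automorphisms of rational maps}, in: Holomorphic functions and moduli I, Math. Sci. Res. Inst. Publ. 10, Springer, 1988, 31--60.

\bibitem[Mil]{Mil} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Annals of Mathematics Studies 160, Princeton University Press, 2006.

\bibitem[Ste]{Ste} N.~Steinmetz, \emph{The formula of Riemann--Hurwitz and iteration of rational functions}, Complex Variables Theory Appl. \textbf{22} (1993), 203--206.

\end{thebibliography}

\end{document}
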